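\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,framed,enumitem}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\definecolor{shadecolor}{RGB}{240,240,240}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\WEFs}{\mathrm{WEF1}^{*}}

\title{Weighted EF1 for Additive Mixed Manna: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every additive mixed manna instance with positive entitlements has an allocation that is weighted envy-free up to one item (WEF1).
This was proved in 2026 by Lin, Liu, Tao and Zhou and, independently, by Teh.
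We give a short, self-contained proof.
It uses a bag-filling step that decreases the number of items, and a single inequality that analyzes the weighted picking sequence in both directions.
For $n$ agents and $m$ items the algorithm takes $O(nm^2)$ time, compared with the $O(nm^2\log m)$ bound of Lin et al.
The same argument yields $\mathrm{WEF}(x,1-x)$ allocations for every $x\in[0,1]$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the fair division of a \emph{mixed manna}, $m$ indivisible items are shared among $n$ agents, and each agent may value each item positively or negatively.
Envy cannot always be avoided, so one usually asks for envy-freeness up to one item (EF1)~\cite{LMMS04}.
For additive valuations and equal entitlements, this can always be achieved~\cite{ACIW22,BSV21}.

When entitlements differ, the corresponding notion is weighted envy-freeness up to one item (WEF1).
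A weighted picking sequence achieves it for goods~\cite{CISZ21}, and the same sequence played backwards achieves it for chores~\cite{WZZ25}; see also~\cite{SHY24}.
Garg and Sharma~\cite{GS24} showed that no algorithm using only the signs and rankings of items can achieve it for mixed manna, and they left existence open.
Lin, Liu, Tao and Zhou~\cite[Theorem~3.9]{LLTZ26} and Teh~\cite[Theorem~3.1]{Teh26} recently proved existence and gave polynomial-time algorithms.
Both proofs maintain a structured family of bundles and analyze goods and chores by separate arguments.
This suggests the following question.

\begin{shaded}
\noindent\textbf{Question.}
\textit{Does the existence of WEF1 allocations for mixed manna have a short proof from first principles?}
\end{shaded}

\subsection{Our Contributions}

We give such a proof, with a slightly better running time.

\begin{shaded}
\noindent\textbf{Result 1. (Theorem~\ref{thm:main})}
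\textit{Every additive mixed manna instance with positive entitlements has a WEF1 allocation, and one can be found in $O(nm^2)$ time.}
\end{shaded}

Our starting point is the proof of Lin et al.
The notion of a reduced instance below is the terminal condition of their preprocessing~\cite[Lemma~3.2(ii)]{LLTZ26}.
Our Algorithm~\ref{alg:pick} is their Algorithm~4, up to tie-breaking and the treatment of zero values.
We simplify the rest in three ways.

\begin{itemize}
\item \textbf{Bag filling replaces the meta-good construction.}
Lin et al.\ sort the current bundles for each agent and merge along a prefix that is shortest over all agents and chores.
They then prove that each bundle retains a suitable witness item for each agent who accepts it.
Teh uses two merging rules, followed by a refinement when few chores remain.
We put a chore in a bag, add items until \emph{someone} accepts the bag, and contract the bag to one item.
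The last item added is a witness for all agents at once.
Induction on $m$ does the rest, with no sorting, no minimization and no family of bundles to maintain.

\item \textbf{One inequality replaces two picking analyses.}
Lin et al.\ cite the theorem for chores and prove a separate lemma for goods.
Teh uses the theorem for goods and proves a two-sided strengthening of the one for chores.
We apply Lemma~\ref{lem:pick}, whose proof is two lines, once in each direction.

\item \textbf{The number of chores plays no role in the analysis.}
Teh uses different allocation rules for many and for few chores.
Lin et al.\ show that leftover goods force fewer than $n$ chores, and treat that situation in a further lemma.
Our verification (Lemma~\ref{lem:reduced}) covers all reduced instances at once.
\end{itemize}

Shifting the times at which agents pick gives a more general statement, which we have not seen before for mixed manna.
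Its case $x=1$ is Result~1.

\begin{shaded}
\noindent\textbf{Result 2. (Theorem~\ref{thm:xy})}
\textit{For every $x\in[0,1]$, every such instance has a $\mathrm{WEF}(x,1-x)$ allocation.}
\end{shaded}

\subsection{Related Work}

\paragraph{Weighted Settings.}
Lemma~\ref{lem:pick} condenses the continuous view of picking sequences introduced by Li, Li and Wu~\cite{LLW22}.
Wu, Zhang and Zhou~\cite{WZZ25} applied that view to chores and, in a parallel proof, to goods.
Another proof for goods appears in~\cite{MSY25}.
The notion $\mathrm{WEF}(x,y)$ and the shifted sequence of Section~\ref{sec:xy} come from the work of Chakraborty, Segal-Halevi and Suksompong on goods~\cite{CSS24}; see~\cite{WZZ25} for chores.

\paragraph{Mixed Manna.}
Allocating chores in one order and goods in the opposite order goes back to double round-robin~\cite{ACIW22}, and passing one's turn in the weighted sequence appears in~\cite{GS24}.
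Merging chores with goods into meta-goods is due to Aziz, Lu, Mackenzie and Suzuki~\cite{ALMS25} and was developed in~\cite{ABL26,LMS26}.
A step in which an agent takes all remaining meta-goods that she accepts appears in~\cite{ABL26}.
Bag filling is a standard tool for maximin shares; see, for example,~\cite{GMT19}.
Our proofs use none of these results as a black box.

\subsection{Organization}
Section~\ref{sec:model} fixes notation.
Section~\ref{sec:main} contains the whole proof of Result~1.
Section~\ref{sec:xy} proves Result~2, and Section~\ref{sec:conclusion} concludes.

\section{Preliminary}\label{sec:model}

An instance $\cI$ has a set $N=\{1,\dots,n\}$ of agents and a set $M$ of $m$ items.
Agent $i$ has an entitlement $w_i>0$ and a value $v_i(e)\in\mathbb R$ for each item $e$, and $v_i(S)=\sum_{e\in S}v_i(e)$ for $S\subseteq M$.
An allocation $\bX=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles.
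An agent \emph{accepts} an item or a set if she values it non-negatively.
An \emph{objective chore} is an item that nobody accepts.
Running times count arithmetic operations and comparisons.

\begin{definition}[WEF1]\label{def:wef1}
An allocation $\bX$ is WEF1 if each pair of agents $i,j$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item $v_i(X_i)/w_i\ge v_i(X_j)/w_j$;
\item $v_i(X_i)/w_i\ge v_i(X_j\setminus\{e\})/w_j$ for some $e\in X_j$ with $v_i(e)>0$;
\item $v_i(X_i\setminus\{e\})/w_i\ge v_i(X_j)/w_j$ for some $e\in X_i$ with $v_i(e)<0$.
\end{enumerate}
\end{definition}

For the induction we ask for slightly more: an agent may drop an item from her own bundle only if it is an objective chore.

\begin{definition}[$\WEFs$]\label{def:star}
An allocation $\bX$ is $\WEFs$ if for all agents $i\ne j$ there is a \emph{witness} $E$ with
\[
\frac{v_i(X_i\setminus E)}{w_i}\ge\frac{v_i(X_j\setminus E)}{w_j},
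\]
where $E$ is empty, or consists of one item of $X_j$, or consists of one objective chore of $X_i$.
\end{definition}

Every $\WEFs$ allocation is WEF1.
Indeed, if (i) fails, then $E=\{e\}$ for some item $e$.
If $e\in X_j$, then $v_i(e)>0$ because removing $e$ helps, and (ii) holds.
Otherwise (iii) holds.

\section{The Computation of WEF1 Allocations}\label{sec:main}

\paragraph{Algorithm Overview.}
We contract sets of items until the instance is reduced in the sense below.
We then play the weighted picking sequence backwards to allocate the objective chores, and forwards to allocate what is left.
Finally, we undo the contractions.

\begin{definition}[Reduced Instance]
An instance is \emph{reduced} if no agent accepts any set that contains an objective chore.
\end{definition}

\subsection{The Reduction by Bag Filling}

\begin{lemma}\label{lem:contract}
If $\cI$ is not reduced, then there is an instance $\cI'$ with fewer items such that every $\WEFs$ allocation of $\cI'$ yields a $\WEFs$ allocation of $\cI$.
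\end{lemma}

\begin{proof}
Let $T$ be a set that contains an objective chore $c$ and is accepted by some agent.
Start with the bag $\{c\}$, which nobody accepts.
Add the other items of $T$ one at a time, and stop as soon as some agent accepts the bag.
Let $S$ be the final bag and $g$ the last item added.
Then $|S|\ge2$ and
\begin{equation}\label{eq:bag}
v_i(S\setminus\{g\})<0\qquad\text{for every }i\in N.
\end{equation}
Obtain $\cI'$ by replacing the items of $S$ with a single item $s$, where $v_i(s)=v_i(S)$ for all $i$.
Someone accepts $s$, so $s$ is not an objective chore.

Given a $\WEFs$ allocation $\bX'$ of $\cI'$, let $\bX$ give all of $S$ to the owner of $s$.
No bundle changes value, so any witness other than $\{s\}$ remains a witness.
Suppose that the witness for $i,j$ is $\{s\}$.
Since $s$ is not an objective chore, $s\in X'_j$.
By \eqref{eq:bag},
\[
v_i(X_j\setminus\{g\})=v_i(X'_j\setminus\{s\})+v_i(S\setminus\{g\})<v_i(X'_j\setminus\{s\}),
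\]
so $\{g\}$ is a witness in $\bX$.
\end{proof}

\subsection{One Inequality for Both Picking Directions}

Give each agent $i$ the \emph{turns} $(i,0),(i,1),(i,2),\dots$, and let turn $(i,k)$ have \emph{time} $k/w_i$.
Order all turns by time, breaking ties by agent index.
Each turn has finitely many predecessors.
This order is the weighted picking sequence of~\cite{CISZ21}.

\begin{lemma}\label{lem:pick}
Let $p,q>0$, and let $(a_k)_{k\ge0}$ and $(b_\ell)_{\ell\ge0}$ be real sequences with finitely many nonzero terms.
If $a_k\ge b_\ell$ whenever $k/p<\ell/q$, then
\[
\frac1p\sum_{k\ge0}a_k\ \ge\ \frac1q\sum_{\ell\ge1}b_\ell .
\]
\end{lemma}

\begin{proof}
For every $t\ge0$ we have $\lfloor pt\rfloor/p\le t<(\lfloor qt\rfloor+1)/q$, and hence $a_{\lfloor pt\rfloor}\ge b_{\lfloor qt\rfloor+1}$.
Integrate over $t\in[0,\infty)$.
\end{proof}

\subsection{Allocating the Reduced Instance}

In Algorithm~\ref{alg:pick}, $C_{i,k}$ and $G_{i,k}$ denote the sets taken at turn $(i,k)$ in Steps~1 and~2, respectively.
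They are empty if the turn is passed or is not played in that step.

\begin{algorithm}[htbp]
\caption{Backward and Forward Picking}\label{alg:pick}
\KwIn{A reduced instance with $r$ objective chores.}
\tcp{Step 1}
\For{each of the first $r$ turns $(i,k)$, in reverse order}{
  Agent $i$ takes the set $C_{i,k}$ consisting of her best remaining objective chore and all remaining items that she accepts\;
}
\tcp{Step 2}
\For{each turn $(i,k)$ in order, starting from the first, while items remain}{
  If agent $i$ accepts some remaining item, she takes her best remaining item $e$, and $G_{i,k}=\{e\}$; otherwise she passes\;
}
\KwOut{$\bX$, where $X_i=\bigcup_{k\ge0}(C_{i,k}\cup G_{i,k})$.}
\end{algorithm}

Step~1 allocates all objective chores.
Every other item is accepted by some agent, who never passes while that item remains.
Hence Step~2 terminates with all items allocated.

\begin{lemma}\label{lem:reduced}
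On a reduced instance, Algorithm~\ref{alg:pick} returns a $\WEFs$ allocation.
\end{lemma}

\begin{proof}
Fix agents $i\ne j$.

\medskip\noindent
\textbf{Case 1: $i$ plays in Step 1.}
Put $a_k=-v_i(C_{j,k})$ and $b_\ell=-v_i(C_{i,\ell})$.
Since the instance is reduced, $a_k\ge0$.
Suppose that $k/w_j<\ell/w_i$.
If $(i,\ell)$ is not played in Step~1, then $b_\ell=0\le a_k$.
Otherwise $(j,k)$ is also played, and is played after $(i,\ell)$.
At turn $(i,\ell)$, agent $i$ took her best available set with exactly one objective chore, and $C_{j,k}$ was such a set.
So again $b_\ell\le a_k$, and Lemma~\ref{lem:pick} applies with $p=w_j$ and $q=w_i$.

Turn $(i,0)$ is played in Step~1, since it precedes the other turns of $i$ in the order.
Let $c$ be the objective chore in $C_{i,0}$.
Agent $i$ accepts all other items of $C_{i,0}$, and she accepts no item that is left for Step~2.
In particular, she takes nothing in Step~2.
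These facts give the outer inequalities below, and Lemma~\ref{lem:pick} gives the middle one:
\[
\frac{v_i(X_i\setminus\{c\})}{w_i}
\ \ge\ \frac1{w_i}\sum_{\ell\ge1}v_i(C_{i,\ell})
\ \ge\ \frac1{w_j}\sum_{k\ge0}v_i(C_{j,k})
\ \ge\ \frac{v_i(X_j)}{w_j}.
\]
Thus $\{c\}$ is a witness.

\medskip\noindent
\textbf{Case 2: $j$ plays in Step 1 and $i$ does not.}
Agent $i$ accepts every item of $X_i$, while $X_j$ contains an objective chore.
So $v_i(X_i)\ge0>v_i(X_j)$, and the empty set is a witness.

\medskip\noindent
\textbf{Case 3: neither plays in Step 1.}
Put $a_k=v_i(G_{i,k})\ge0$ and $b_\ell=v_i(G_{j,\ell})$.
If $k/w_i<\ell/w_j$, then $G_{j,\ell}$ is empty or its item was available at turn $(i,k)$.
Either way, $a_k\ge b_\ell$.
Lemma~\ref{lem:pick} with $p=w_i$ and $q=w_j$ gives $v_i(X_i)/w_i\ge v_i(X_j\setminus G_{j,0})/w_j$.
Thus $G_{j,0}$ is a witness.
\end{proof}

The main theorem follows.

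\begin{theorem}\label{thm:main}
Every additive mixed manna instance with positive entitlements has a WEF1 allocation, and one can be found in $O(nm^2)$ time.
\end{theorem}

\begin{proof}
By induction on $m$, Lemmas~\ref{lem:contract} and~\ref{lem:reduced} give a $\WEFs$ allocation, which is WEF1.

For the running time, note that agent $i$'s best set containing an objective chore $c$ consists of $c$ and all items that she accepts.
After summing each agent's non-negative values, we can therefore test in $O(nm)$ time whether the instance is reduced, and find $T$ if it is not.
Filling the bag costs $O(n)$ per item.
So each of the at most $m$ contractions is performed and undone in $O(nm)$ time.

Step~1 of Algorithm~\ref{alg:pick} takes $O(nm+m^2)$ time.
In Step~2, an agent who passes once passes forever.
We may therefore jump to the earliest upcoming turn of an agent who accepts some remaining item, which costs $O(nm)$ per allocated item.
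The total is $O(nm^2)$.
All numbers computed are sums of input values or times $k/w_i$ with $k\le m$, so their bit length is polynomial for rational input.
\end{proof}

\section{The Extension to WEF$(x,1-x)$}\label{sec:xy}

We use the mixed manna version of $\mathrm{WEF}(x,y)$ from~\cite{LLTZ26}.

\begin{definition}[$\mathrm{WEF}(x,y)$]
Let $x,y\in[0,1]$.
An allocation $\bX$ is $\mathrm{WEF}(x,y)$ if each pair of agents $i,j$ satisfies one of the following:
\begin{enumerate}[label=(\roman*)]
\item $v_i(X_i)/w_i\ge v_i(X_j)/w_j$;
\item $(v_i(X_i)+y\,v_i(e))/w_i\ge(v_i(X_j)-x\,v_i(e))/w_j$ for some $e\in X_j$ with $v_i(e)>0$;
\item $(v_i(X_i)-x\,v_i(e))/w_i\ge(v_i(X_j)+y\,v_i(e))/w_j$ for some $e\in X_i$ with $v_i(e)<0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:xy}
For every $x\in[0,1]$, every additive mixed manna instance with positive entitlements has a $\mathrm{WEF}(x,1-x)$ allocation.
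\end{theorem}

\begin{proof}
Put $y=1-x$.
As before, we require the item in (iii) to be an objective chore.
The contraction in Lemma~\ref{lem:contract} preserves this stronger property.
Indeed, $s$ can be a witness only in (ii), and there $g$ can replace it because $v_i(g)>v_i(s)$ by \eqref{eq:bag}.
So we may assume that the instance is reduced.
Run Algorithm~\ref{alg:pick}, with turn $(i,k)$ now at time $(k+y)/w_i$.

Lemma~\ref{lem:pick} takes the following form.
If $a_k\ge b_\ell$ whenever $(k+y)/p<(\ell+y)/q$, and $\beta\ge b_\ell$ for all $\ell$, then
\begin{equation}\label{eq:shift}
\frac1p\Bigl(\sum_{k\ge0}a_k+y\beta\Bigr)
\ \ge\ \frac1q\Bigl(\sum_{\ell\ge0}b_\ell-xb_0\Bigr)
\ \ge\ \frac1q\Bigl(\sum_{\ell\ge0}b_\ell-x\beta\Bigr).
\end{equation}
To see this, set $a_{-1}=\beta$ and integrate $a_{\lfloor pt-y\rfloor}\ge b_{\lfloor qt-y\rfloor+1}$ over $t\ge0$.

Now follow the proof of Lemma~\ref{lem:reduced} with the same sequences.
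The comparisons $a_k\ge b_\ell$ there use only the order of the turns, so they remain valid for the new times.
In Case~1, let $c$ be the objective chore in $X_i$ that $i$ values least, and take $\beta=-v_i(c)$.
Since $\sum_\ell b_\ell=-v_i(X_i)$ and $\sum_k a_k\le-v_i(X_j)$, inequality \eqref{eq:shift} gives (iii) with $e=c$.
Case~2 gives (i) as before.
In Case~3, take $\beta=\max_\ell b_\ell\ge0$.
If $\beta=0$, then \eqref{eq:shift} gives (i).
Otherwise $\beta=v_i(e)$ for some $e\in X_j$, and \eqref{eq:shift} gives (ii).
\end{proof}

\section{Conclusion and Open Problem}\label{sec:conclusion}

The existence of WEF1 allocations for additive mixed manna follows from one contraction step and one inequality for picking sequences.
The argument gives no efficiency guarantee, since an item in a contracted bag may go to an agent who dislikes it even though another agent likes it.
To our knowledge, it remains open whether WEF1 is always compatible with Pareto optimality for mixed manna~\cite{LLTZ26}.

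\section*{Declaration of the Use of AI Tools}
This paper and its proofs were produced by an AI system.
The proofs have not been machine-checked.

\end{document}
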